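\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Weierstrass loci in low genus by linear algebra]{Irreducibility and stable rationality of Weierstrass loci in genus at most six, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M_{g,1}^H$ be the locus of pointed curves of genus $g$ with Weierstrass semigroup $H$. We give a short proof of Bullock's theorem that this locus is irreducible and stably rational for $g\leq 6$, covering also the two semigroups for which that theorem leaves stable rationality open. Cutting a canonical curve with its osculating hyperplane turns the Weierstrass conditions into linear conditions on a self-adjoint operator.
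\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and our curves are smooth, connected and projective. If $p$ is a point on a curve $C$ of genus $g$, the pole orders at $p$ of the regular functions on $C\setminus\{p\}$ form the \emph{Weierstrass semigroup} of $p$. It is a \emph{numerical semigroup of genus $g$}: a submonoid of $\Z_{\geq0}$ omitting exactly $g$ integers, its \emph{gaps}. The pointed curves with a given semigroup $H$ form a locally closed subset $\M^H_{g,1}$ of the coarse moduli space $\M_{g,1}$. All such loci carry their reduced structure. An irreducible variety is \emph{stably rational} if its product with some projective space is rational.

\begin{thm}\label{main}
For every numerical semigroup $H$ of genus $g\leq 6$, the locus $\M_{g,1}^H$ is irreducible and stably rational.
\end{thm}

This is due to Bullock \cite{Bul}, apart from stable rationality for $\langle5,7,8,9,11\rangle$ and $\langle6,7,8,9,10\rangle$. The second of these loci has since been shown to be rational by Contiero and Fontes \cite{CoF}; we know of no earlier proof for the first. Before giving the proof in Section \ref{proof}, we recall a dimension bound and describe earlier work.

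The \emph{vanishing sequence} $a_0<\cdots<a_{g-1}$ of $p$ lists the orders at $p$ of the holomorphic $1$-forms on $C$. The gaps are the numbers $a_i+1$, and the \emph{weight} is $w=\sum(a_i-i)$. For integers $0\leq b_0<\cdots<b_{g-1}$, the inequalities $a_i\geq b_i$ are a Schubert condition, so (see \cite{EH1})
\begin{equation}\label{bound}
\text{each component of }\{a_i\geq b_i\text{ for all }i\}\subseteq\M_{g,1}\text{ has codimension at most }\textstyle\sum(b_i-i).
\end{equation}
In particular, each component of $\M_{g,1}^H$ has codimension at most $w$. Komeda \cite{Kom} proved that $\M^H_{g,1}$ is non-empty whenever $g\leq7$.

Pinkham \cite[Theorem 13.9]{Pin} described $\M_{g,1}^H$ as the quotient by $\C^*$ of the locus of smooth fibers in the negative weight deformation space of the monomial curve of $H$. Monomial curves in $3$-space are unobstructed, which gives the following classical fact (see also \cite{Buc,Nak}).

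\begin{thm}\label{three}
If $H$ has at most three generators, then $\M^H_{g,1}$ is a non-empty open subset of a weighted projective space. In particular, it is irreducible and rational.
\end{thm}

The remaining semigroups have been treated by a variety of methods. The proof in \cite{Bul} starts from the computer calculations of Nakano and Mori \cite{NM,Nak} and the rationality of $\M_{g,1}$ \cite{CaF,BCF}, which leave nine semigroups. For these it combines irreducibility theorems from \cite{Arb,EH2,KZ} and a rationality theorem for tetragonal curves with two constructions on the quintic del Pezzo surface. It must then examine the special curves of genus $6$, the weak del Pezzo surfaces, and the possible singularities of an anticanonical curve. Stevens \cite{Ste} has since extended the computer calculations.

We use one construction for all of these semigroups, and none of the results in the preceding paragraph. A hyperplane section $D$ of a canonical curve determines a quadratic space with a maximal isotropic subspace, and $D$ can be recovered from a single self-adjoint operator on this space. If the hyperplane osculates at $p$, prescribing the semigroup of $p$ amounts to asking that the operator shift a fixed flag, which is a linear condition. For $g\leq6$, passing from $D$ back to the curve is linear too: one adds terms to the equations. This handles every curve that is not hyperelliptic, trigonal or a plane quintic, and a dimension count disposes of the rest.

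Several ingredients are borrowed. The quadratic space comes from the theory of self-associated points; see Eisenbud and Popescu \cite{EP}. R\'ios Ortiz \cite[Proposition 4.3]{RO} describes general reduced self-associated sets by self-adjoint operators in his work on the stable rationality of $\M_g$, which for $g\leq 6$ is due to Koll\'ar and Schreyer \cite{KS}. What we add is the use of non-reduced sections, and of the flag that records the semigroup. Our last step follows \cite{Bul} in comparing \eqref{bound} with a count of curves having high contact with an auxiliary curve. The trigonal gap sequences that we derive there are well known (see \cite{SV}).

\section{Proof of Theorem \ref{main}}\label{proof}

By Theorem \ref{three} we may assume that $H$ needs at least four generators. Its least positive element is then at least $4$, and $3\leq g\leq6$. Put $h=g-1$. A curve of genus $g$ is \emph{Clifford general} if it is not hyperelliptic and, when $g\geq5$, is neither trigonal nor a plane quintic. This is an open condition.

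By a \emph{system} we mean a collection of forms as in the second column of the table below. In genus $6$, $M$ is a skew $5\times5$ matrix of linear forms, and the equations of the system are $Q$ and the five signed $4\times4$ Pfaffians $P_i$ of $M$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|c|c|}
\hline
$g$ & system & changes of system & $\dim E_0$ & $\dim G_0$\\ \hline
3 & a quartic $f$ & $af$ & 5 & 1\\ \hline
4 & a quadric $Q$ and a cubic $f$ & $(aQ,\ bf+\ell Q)$ & 16 & 5\\ \hline
5 & three quadrics & $\GL_3$ & 30 & 9\\ \hline
6 & a matrix $M$ and a quadric $Q$ & $(AMA^{\mathsf T},\ bQ+\sum c_iP_i)$ & 65 & 31\\ \hline
\end{tabular}
\end{center}

\noindent
Here $a,b\in\C^*$, $c_i\in\C$, $\ell$ is a linear form, and $A\in\GL_5/\{\pm1\}$. Let $E$ be the vector space of systems in the variables $x_0,\ldots,x_h$, and let $G$ be the group of changes. Define $E_0$ and $G_0$ in the same way using only $x_1,\ldots,x_h$. In every row,
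\begin{equation}\label{count}
\dim E_0-\dim G_0=h^2-1+\tbinom h2 .
\end{equation}
Both groups are successive extensions of copies of $\C$, $\C^*$ and groups $\SL_n$; in genus $6$, note that $\det^2\colon\GL_5/\{\pm1\}\to\C^*$ has kernel $\SL_5$. We recall two standard results.

\begin{prop}[{\cite[III.3]{ACGH}; for $g=6$, \cite[\S5]{Muk} or \cite[Theorem 2.3 and its proof]{DK}}]\label{equations}
A smooth one-dimensional subscheme of $\PR^h$ is the zero scheme of a system if and only if it is a canonically embedded Clifford general curve of genus $g$.
\end{prop}

\begin{prop}\label{quotient}
Let $X\to X'$ be a surjective morphism of irreducible varieties whose fibers are the orbits of a connected linear algebraic group acting on $X$. Suppose that either
\begin{enumerate}
\item[(a)] the group is solvable, or
\item[(b)] it acts freely and is a successive extension of copies of $\C$, $\C^*$ and groups $\SL_n$.
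\end{enumerate}
Then $X$ is birational to $X'\times\PR^m$ for some $m$.
\end{prop}

Indeed, in characteristic zero $\C(X')$ is the field of invariants, so (a) is the theorem of Rosenlicht and Matsumura \cite[Theorem 1]{Pop}. In (b) the group is rational, and the generic fiber is a torsor, which is trivial by \cite[\S4]{Ser}.

We also need to know that the equations are unique up to the listed changes.

\begin{lem}\label{unique}
The systems in $E$ (respectively $E_0$) defining a given scheme of codimension $g-2$, if there are any, form one free orbit of $G$ (respectively $G_0$).
\end{lem}

\begin{proof}
For complete intersections this is clear, so let $g=6$. The Pfaffian ideal $J$ must have codimension $3$. By \cite{BE} it is then Cohen--Macaulay, the entries of the column $P=(P_i)$ are linearly independent, and the rows of $M$ are a basis of their linear syzygies. Thus $Q$ is a non-zero-divisor modulo $J$, and $(J,Q)$ is the saturated ideal of the scheme. No linear syzygy among the six quadrics involves $Q$, and the columns of $M$ are linearly independent over $\C$. Hence the span of the $P_i$ is determined by the scheme: it is the smallest space of quadrics supporting all the linear syzygies.

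Let $(M',Q')$ define the same scheme. Replacing $M$ by $AMA^{\mathsf T}$ multiplies $P$ by $\det(A)(A^{\mathsf T})^{-1}$, which can be any invertible matrix, so we may assume that $P'=P$. Then $M'=NM$ for a constant matrix $N$. Skew-symmetry gives $M'=MN^{\mathsf T}$, so $MN^{\mathsf T}P=0$. As $M$ has generic rank $4$, we get $N^{\mathsf T}P=\mu P$, where $\mu$ is an eigenvalue of $N$ and hence a constant. Therefore $N=\mu I$ and $M'=\mu M$, and the two systems lie in one orbit. Finally, $AMA^{\mathsf T}=M$ forces $\det(A)(A^{\mathsf T})^{-1}=I$, so $A$ is scalar and hence $A=\pm I$. Freeness follows.
\end{proof}

\subsection{Hyperplane sections as operators}

Let $E^\circ\subset E$ be the open set of systems defining a smooth curve. Its image $E_0^\circ\subset E_0$ under the linear map that sets $x_0=0$ is open and $G_0$-invariant. A system in $E_0^\circ$ defines a hyperplane section $D=C\cap\{x_0=0\}\subset\PR^{h-1}$ of some canonical curve $C$. The scheme $D$ has length $2h$, and we put
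\[
W_D=H^0(\OO_D(1))\ \supset\ V=\langle x_1,\ldots,x_h\rangle\cong H^0(K_C)/\langle x_0\rangle .
\]

By Noether's theorem, the image of the quadrics in $H^0(\OO_D(2))$ is $H^0(2K_C)/x_0H^0(K_C)$, which has dimension $2h-1$. It is therefore the kernel of a linear form $\lambda$, which up to a scalar depends only on $D\subset\PR^{h-1}$. By the residue theorem we can take $\lambda(s)=\sum_{q\in D}\operatorname{Res}_q(s/x_0)$. Give $W_D$ the symmetric bilinear form $(u,v)=\lambda(uv)$. This is an orthogonal sum over the points of $D$, a point of multiplicity $m$ contributing
\begin{equation}\label{local}
\C[z]/(z^m),\qquad (u,v)=\operatorname{Res}_0\big(\varepsilon\,uv\,dz/z^m\big),\quad\text{with $\varepsilon$ a unit}.
\end{equation}
So the form is non-degenerate, $V$ is maximal isotropic, and multiplication by any function on $D$ is self-adjoint.

Fix the hyperbolic quadratic space $W=V\oplus V^*$, and let $\Ad$ be the vector space of self-adjoint operators on $W$. It has dimension $2h^2+h$. A \emph{similitude} is a linear isomorphism preserving the forms up to a scalar. We attach two pieces of data to $D$.
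\begin{itemize}
\item A \emph{frame} is a similitude $\varphi\colon W_D\to W$ that is the identity on $V$. The frames form a torsor under the group of maps $(v,\xi)\mapsto(v+N\xi,c\xi)$ with $N$ skew and $c\in\C^*$, which has dimension $\binom h2+1$.
\item A \emph{coordinate} is a generator $t$ of the algebra $H^0(\OO_D)$. Since $D$ lies on a smooth curve, the coordinates form a dense open subset of this $2h$-dimensional space.
\end{itemize}
Let $Y$ be the variety of triples $(\sigma_0,\varphi,t)$ consisting of a system $\sigma_0\in E_0^\circ$ with a frame and a coordinate for its zero scheme. Define
\[
\pi\colon Y\to\Ad,\qquad(\sigma_0,\varphi,t)\mapsto\tau=\varphi\circ t\circ\varphi^{-1}.
\]

\begin{lem}\label{open}
The morphism $\pi$ is open, and its non-empty fibers are free $G_0$-orbits.
\end{lem}

\begin{proof}
The space $W$ is a free module of rank one over $\C[\tau]\cong H^0(\OO_D)$, that is, a line bundle on $\operatorname{Spec}\C[\tau]$. Its sections $x_1,\ldots,x_h\in V$ embed $\operatorname{Spec}\C[\tau]$ in $\PR^{h-1}$. The image is $D$, the function $\tau$ becomes $t$, and the resulting identification of $H^0(\OO_D(1))$ with $W$ is $\varphi$. Thus $\tau$ determines $(D,\varphi,t)$, and Lemma \ref{unique} describes the fibers.

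The variety $Y$ is open in a vector bundle over a principal bundle over $E_0^\circ$. It is therefore smooth, and by \eqref{count} its dimension is
\[
\dim E_0+\tbinom h2+1+2h=\dim G_0+2h^2+h=\dim G_0+\dim\Ad .
\]
A morphism of smooth varieties whose non-empty fibers all have the expected dimension is flat, and hence open.
\end{proof}

\subsection{Stable rationality in the Clifford general case}

Let $k+1$ be the largest gap of $H$. At a point with semigroup $H$ there is a holomorphic $1$-form vanishing to order $k$, and it is unique up to a scalar. We will take it as $x_0$.

Suppose then that $p$ is any point of multiplicity $k$ in $D=C\cap\{x_0=0\}$. For $0\leq j\leq k$, let $F_j(p)\subseteq W_D$ be the space of sections vanishing on $D-jp$. By \eqref{local}, the flag $F=F(p)$ satisfies
\begin{equation}\label{flag1}
\dim F_j=j,\qquad F_k\cap F_j^\perp=F_{k-j}\qquad(0\leq j\leq k).
\end{equation}
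Moreover $\dim(V\cap F_j(p))=h^0(K_C-D+jp)-1=h^0(jp)-1$, and $k+1$ is a gap at $p$. Since there are only $g$ gaps, $p$ has semigroup $H$ if and only if $F(p)$ satisfies
\begin{equation}\label{flag2}
\dim(V\cap F_j)=\#\big(H\cap[1,j]\big)\qquad(0\leq j\leq k).
\end{equation}
Call a flag $F_0\subset\cdots\subset F_k$ in $W$ an \emph{$H$-flag} if it satisfies \eqref{flag1} and \eqref{flag2}.

\begin{lem}\label{flags}
Any two $H$-flags are related by an isometry of $W$ preserving $V$. The group $\Gamma$ of similitudes of $W$ preserving $V$ and a given $H$-flag is connected and solvable.
\end{lem}

\begin{proof}
By \eqref{flag1}, $W=F_k\oplus F_k^\perp$. The isotropic subspace $U=V\cap F_k$ has dimension $k-h$, so $U'=F_k\cap U^\perp$ has dimension $h$. The projection of $V$ to $F_k$ has annihilator $F_k\cap V^\perp=U$, so it equals $U'$. Hence $V$ is the graph of a linear map $U'\to F_k^\perp$. This map has kernel $U$ and reverses the sign of the form, so by counting dimensions it identifies $F_k^\perp$ with $U'/U$, with the form negated. Thus $(W,V)$ is recovered canonically from $(F_k,U)$, and it suffices to study $F_k$ with its flag and its subspace $U$.

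By the Bruhat decomposition for the orthogonal group, $F_k$ has a basis $u_1,\ldots,u_k$ such that $F_j=\langle u_1,\ldots,u_j\rangle$, $(u_i,u_j)=\delta_{i+j,k+1}$, and $U$ is spanned by some of the $u_i$. By \eqref{flag2}, these are the $u_i$ with $i\in H$. This proves the first claim. In this basis $\Gamma$ is the group of triangular similitudes of $F_k$ preserving $U$. It is the semidirect product of a unipotent group, which is necessarily connected, and the torus of diagonal matrices $(d_i)$ with $d_id_{k+1-i}$ independent of $i$.
\end{proof}

\begin{prop}\label{general}
The open subset $\N\subseteq\M^H_{g,1}$ where the curve is Clifford general is irreducible and stably rational, provided that it is non-empty.
\end{prop}

\begin{proof}
A point of $\N$ yields an $H$-flag $F$ in $W$, which we fix. The set
\[
L=\{\tau\in\Ad:\ \tau F_j\subseteq F_{j-1}\text{ for }1\leq j\leq k,\text{ and $\tau$ is invertible on }W/F_k\}
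\]
is \emph{open in a vector space}. We claim that $(\sigma_0,\varphi,t)\in\pi^{-1}(L)$ if and only if $t$ vanishes at a point $p$ such that
\begin{equation}\label{adapted}
p\text{ has multiplicity $k$ in $D$}\quad\text{and}\quad\varphi(F(p))=F.
\end{equation}
Indeed, a coordinate $t$ vanishes at no more than one point $p$ of $D$, and then it generates the maximal ideal of $p$. The generalized kernel of $t$ on $W_D$ is the summand supported at $p$, and $\ker t^j=F_j(p)$. So \eqref{adapted} implies $\tau\in L$. Conversely, if $\tau\in L$, then its generalized kernel is $F_k$, so $p$ exists and has multiplicity $k$. The inclusions $F_j\subseteq\ker\tau^j=\varphi(F_j(p))$ are then equalities by dimension.

Let $Z_3$ be the variety of triples $(C,p,\varphi)$ satisfying \eqref{adapted}, where $C\subset\PR^h$ ranges over the Clifford general canonical curves in the Hilbert scheme and $\varphi$ is a frame for $D$. By \eqref{flag2}, $p$ has semigroup $H$. Define $Z_2$ by adding the choice of a system $\sigma\in E^\circ$ for $C$, and $Z_1$ by adding also a coordinate $t$ vanishing at $p$. We have morphisms
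\[
L\longleftarrow\pi^{-1}(L)\longleftarrow Z_1\longrightarrow Z_2\longrightarrow Z_3\longrightarrow\N,
\]
which we follow from left to right.

By Lemma \ref{open}, the map $\pi^{-1}(L)\to L$ is open and its non-empty fibers are irreducible. So $\pi^{-1}(L)$ is irreducible, and it is rational by Proposition \ref{quotient}(b). By the claim, a point of $Z_1$ is a point $(\sigma_0,\varphi,t)$ of $\pi^{-1}(L)$ together with a lift $\sigma\in E^\circ$ of $\sigma_0$. Thus $Z_1$ is open in $\pi^{-1}(L)\times\ker(E\to E_0)$, and it too is irreducible and rational.

Next, $Z_1$ is an open subset of a vector bundle over $Z_2$ and meets every fiber. The fibers of $Z_2\to Z_3$ are free $G$-orbits, by Proposition \ref{equations} and Lemma \ref{unique}. So $Z_2$ is irreducible and stably rational, and by Proposition \ref{quotient}(b) so is $Z_3$.

Finally, consider pairs $(A,\gamma)$, where $A$ is an automorphism of $\langle x_0,\ldots,x_h\rangle$ preserving $\langle x_0\rangle$, $\gamma$ is a similitude of $W$ preserving $V$, and the two induce the same automorphism of $V$. The change of variables $A$ carries $(C,p,D)$ to some $(C',p',D')$ and induces a similitude $A\colon W_D\to W_{D'}$. A frame $\varphi$ for $D$ then gives the frame $\varphi'=\gamma\varphi A^{-1}$ for $D'$.

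Given a point of $\N$, embed the curve so that $x_0$ vanishes to order $k$ at $p$, and choose any frame. By Lemma \ref{flags}, some pair $(A,\gamma)$ moves this triple into $Z_3$. So $Z_3\to\N$ is surjective. The pairs with $\gamma\in\Gamma$ form a group $B$ acting on $Z_3$. It is an extension of $\Gamma$ by $\C^*\ltimes\C^h$, so it is connected and solvable. If two triples in $Z_3$ have isomorphic pointed curves, the isomorphism is induced by a change of variables $A$. This preserves $\langle x_0\rangle$ by the uniqueness of the $1$-form of order $k$, and $\gamma=\varphi'A\varphi^{-1}$ lies in $\Gamma$ and agrees with $A$ on $V$. Hence the fibers of $Z_3\to\N$ are the $B$-orbits, and Proposition \ref{quotient}(a) finishes the proof.
\end{proof}

\subsection{Irreducibility}

Since $\M_{g,1}^H$ is non-empty, it remains to show that $\N$ is dense in it. We check that the complement of $\N$ is too small, by \eqref{bound}, to contain a component. This is clear if $w=0$, so let $w>0$. As $2\notin H$, hyperelliptic curves do not occur, and we may assume $g\geq5$.

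A trigonal canonical curve $C$ of genus $5$ or $6$ lies on a smooth rational normal scroll $S$ of type $(m_1,m_2)$, with $m_1+m_2=g-2$, whose rulings cut out the trigonal pencil. For a plane quintic we take $S=\PR^2$. This gives four classical families, of codimension $c=3g-3-\dim|C|+\dim\Aut S$ in $\M_g$:

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$g$ & $S$ & $C^2$ & $\dim|C|$ & $\dim\Aut S$ & $c$\\ \hline
5 & scroll $(2,1)$ & 21 & 17 & 6 & 1\\ \hline
6 & scroll $(2,2)$ & 24 & 19 & 6 & 2\\ \hline
6 & scroll $(3,1)$ & 24 & 19 & 7 & 3\\ \hline
6 & $\PR^2$ & 25 & 20 & 8 & 3\\ \hline
\end{tabular}
\end{center}

In each case below, let $r$ be the codimension of the pairs $(C,p)$ with semigroup $H$ belonging to that case, among all pairs with $C$ a smooth member of $|C|$. The identity component of $\Aut S$ acts on these pairs with finite stabilizers, so their image in $\M_{g,1}$ has codimension at least $c+r$. It therefore suffices to show that $c+r>w$.

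We always have $r\geq1$, because $p$ is a Weierstrass point. Moreover, for $1\leq n\leq2g-2$,
\begin{equation}\label{contact}
\begin{gathered}
\text{if each pair has $(C\cdot T)_p\geq n$ for some smooth member $T$}\\
\text{of a fixed linear system of dimension $s$, then $r\geq n-s$.}
\end{gathered}
\end{equation}
To see this, note that $(T,p)$ depends on $s+1$ parameters and determines the subscheme $np$ of $C$. This subscheme imposes $n$ independent conditions on $|C|$, since $H^1(\OO_S)=0$ and $C^2-n>2g-2$.

For trigonal curves, let $R$ be the ruling through $p$. As $3\notin H$, we have $(C\cdot R)_p\leq2$.

\smallskip
\emph{Trigonal curves with $(C\cdot R)_p=2$.} Let $x$ be a function of degree $3$ with a double zero at $p$. Then $H^0(K_C)$ has a basis $x^i\alpha$ $(0\leq i\leq m_1)$, $x^i\beta$ $(0\leq i\leq m_2)$. The orders $0$ and $1$ occur at $p$. So after subtracting a constant multiple of $\alpha$ from $\beta$, we may assume that one of $\alpha,\beta$ has order $0$ and the other has order $1$. The orders of the basis elements are now distinct. They give $w\in\{0,1\}$, $w=0$ and $w\in\{1,3\}$ on the three scrolls respectively. Thus $w\leq c<c+r$.

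\smallskip
\emph{Trigonal curves with $(C\cdot R)_p=1$.} The hyperplane with contact $k$ at $p$ cuts $S$ in a section $T$ of the ruling together with $j\geq0$ rulings. These all equal $R$, since $k$ is the largest order of contact. Thus $(C\cdot T)_p=k-j>g-2-j=\deg T$. The hyperplanes containing $T$ give the orders $k-j,\ldots,k$. Any other hyperplane has order at most $\deg T$ on $T$ at $p$, and hence has the same order on $C$. So the vanishing sequence is
\[
0,1,\ldots,g-2-j,\quad k-j,\ldots,k .
\]
With $d=k-g+1$ we get $w=(j+1)d$, so $d\geq1$, and $H$ contains the $d$ consecutive integers starting at $g-j$. In particular $j\leq g-4\leq m_2+1$, so that
\[
\dim|T|=(m_1-j+1)+(m_2-j+1)-1=g-1-2j.
\]
By \eqref{contact}, $r\geq d+j=w-j(d-1)$. As $c\geq g-4$, we are done unless $j(d-1)\geq g-4$. In that event either $j=g-4$ and $4,5\in H$, or $g=6$, $j=1$ and $5,6,7\in H$. This forces $H$ to be $\langle4,5,11\rangle$, $\langle4,5\rangle$ or $\langle5,6,7\rangle$, contrary to our assumption on the number of generators.

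\smallskip
\emph{Plane quintics.} Here the conics cut out the canonical series. Let $\nu$ be the order of contact of the tangent line at $p$. If $\nu=2$, the singular conics give exactly the orders $0,\ldots,4$. The conic with contact $k$ is then smooth, and \eqref{contact} gives $r\geq k-5=w$. If $\nu\geq3$, pairs of lines give the whole vanishing sequence $0,1,2,\nu,\nu+1,2\nu$. For $\nu=3$ we have $w=1<c$, and $\nu=5$ gives the excluded semigroup $\langle4,5\rangle$.

For $\nu=4$ the sequence is $0,1,2,4,5,8$, and \eqref{contact} applied to the tangent line gives $c+r\geq5$. Now $(b_i)=(0,1,2,4,5,7)$ is not a vanishing sequence, since it would make $4$ a non-gap and $8$ a gap. Hence $\M_{6,1}^H$ is open in the locus $\{a_i\geq b_i\}$, and by \eqref{bound} its components have codimension at most $4<c+r$.

\smallskip
Thus $\N$ is dense in $\M_{g,1}^H$, and Theorem \ref{main} follows from Proposition \ref{general}.\qed

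\begin{rem}
The two semigroups left open in \cite{Bul} play no special role here. For $\langle6,7,8,9,10\rangle$, for example, we have $D=10p$, the flag $F$ is complete, and $L$ is the vector space of strictly upper triangular $10\times10$ matrices that are symmetric about the antidiagonal.
\end{rem}

\end{document}
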